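\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}

\begin{document}

\title[Classes of derangements and zeros of characters]{Conjugacy classes of derangements in primitive groups, and characters with one class of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

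\begin{abstract}
Let $G$ be a finite primitive permutation group with $k(G)$ conjugacy classes, of which $\kappa(G)$ consist of derangements. We prove that $\kappa(G)\geqs k(G)^{1/7-o(1)}$ outside two explicit families, and that the exponent $1/7$ is best possible. We deduce a quantitative form of Landau's theorem for derangements: $\kappa(G)$ grows faster than any power of $\log|G|$, unless $G$ is a one-dimensional affine group. We also complete the classification of the faithful irreducible characters of finite groups that vanish on exactly one conjugacy class.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite transitive permutation group of degree $n\geqs 2$. An element of $G$ without fixed points is called a \emph{derangement}. Jordan showed that such elements always exist. They form a union of conjugacy classes, and we write $\kappa(G)$ for the number of these classes. As usual, $k(G)$ is the total number of conjugacy classes of $G$.

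A good deal is known about the proportion of \emph{elements} that are derangements. It is at least $1/n$ by Cameron and Cohen \cite{CC}. For large $n$, Garzoni \cite{Gar} has shown that it exceeds $1/(2\sqrt n)$ unless $G$ is a primitive Frobenius group. For simple groups it is bounded away from zero, by a theorem whose proof was completed by Fulman and Guralnick \cite{FG2}.

The study of $\kappa(G)$ was initiated by Burness and Tong-Viet \cite{BT}. They determined the primitive groups with $\kappa(G)=1$, described those with $\kappa(G)=2$, and proved that $\kappa(G)$ tends to infinity with $|G|$ when $G$ is almost simple. Guralnick \cite{Gur} then showed that $\kappa(G)=1$ forces $G$ to be primitive. More recently, Eberhard and Garzoni \cite{EG} proved that $\kappa(G)/k(G)$ is bounded away from zero for almost simple groups of Lie type. Our main result compares $\kappa(G)$ with $k(G)$ for an arbitrary primitive group.

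\begin{Theorem}\label{t:main}
Let $\varepsilon>0$ and let $G$ be a finite primitive permutation group of degree $n$. If $n$ is sufficiently large in terms of $\varepsilon$, then one of the following holds:
\begin{itemize}
\item[(i)] $\kappa(G)\geqs k(G)^{1/7-\varepsilon}$;
\item[(ii)] $G\leqs \AGaL_1(n)$;
\item[(iii)] $G$ has socle $(A_m)^r$, acting on the $r$-tuples of $j$-element subsets of $\{1,\dots,m\}$, and $\kappa(G)\geqs k(G)^{c/\sqrt{\log\log k(G)}}$ for an absolute constant $c>0$.
\end{itemize}
Moreover, there are infinitely many insoluble primitive affine groups with $\kappa(G)=O(k(G)^{1/7})$.
\end{Theorem}

Landau's theorem says that the order of a finite group is bounded in terms of its class number. Theorem \ref{t:main} shows that for primitive groups outside $\AGaL_1(n)$ the classes of derangements already suffice.

\begin{Corollary}\label{c:order}
Let $G$ be a primitive group of degree $n$ that is not contained in $\AGaL_1(n)$. Then
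$$\log\kappa(G)\geqs(\log|G|)^{1/3-o(1)}\quad\text{as } n\to\infty.$$
If $G$ is also soluble and $n$ is large, then $\kappa(G)\geqs|G|^c$ for an absolute constant $c>0$.
\end{Corollary}

\begin{Corollary}\label{c:landau}
Let $b$ be a positive integer. With finitely many exceptions, a primitive group $G$ of degree $n$ with $\kappa(G)\leqs b$ is a subgroup of $\AGaL_1(n)$ satisfying $n(n-1)/b\leqs|G|\leqs bn(n-1)$.
\end{Corollary}

\begin{Remark}
Some comments on these results are in order.
\begin{itemize}
\item[(a)] Neither exceptional family in Theorem \ref{t:main} can be omitted. For $G=\AGL_1(n)$ we have $\kappa(G)=1$ and $k(G)=n$. For $S_m$ acting on $j$-sets, $\kappa(G)$ counts the partitions of $m$ with no subsum equal to $j$. This is $k(G)^{o(1)}$ for suitable $j$, by work of Erd\H{o}s, Nicolas and S\'ark\"ozy \cite{ENS}.
\item[(b)] For non-affine groups, the exponent $1/7$ can be replaced by $1/\sqrt2$ (see Proposition \ref{p:nonaffine}).
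\item[(c)] A derangement on a block system is a derangement, so the results apply to the primitive quotients of any transitive group. We do not bound the order of an arbitrary imprimitive group in terms of $\kappa(G)$.
\end{itemize}
\end{Remark}

The work in \cite{BT} was motivated by a problem in character theory. For $\chi\in\Irr(G)$, let $n(\chi)$ be the number of classes on which $\chi$ is zero. Burnside proved that $n(\chi)\geqs1$ when $\chi$ is nonlinear, and the problem is to determine when equality holds. Necessary conditions, mainly for soluble groups, were obtained by Zhmud' \cite{Zh}, Chillag \cite{Ch}, Dixon and Rahnamai Barghi \cite{DR} and Qian \cite{Qi}. Burness and Tong-Viet \cite[Theorem 6]{BT} reduced the imprimitive case to six configurations, as a step towards a full classification, and Madanha \cite{Ma} treated the primitive characters of insoluble groups. Our second theorem finishes the classification.

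For a prime $p$ and an integer $m>1$, let $A(m,p)$ be the group of diagonal $p\times p$ matrices of determinant $1$ whose diagonal entries are $m$-th roots of unity. Let $M(m,p)=A(m,p){:}\AGL_1(p)$, where $\AGL_1(p)$ is represented by permutation matrices.

\begin{Theorem}\label{t:char}
Let $\chi$ be a faithful irreducible character of a finite group $G$. If $n(\chi)=1$, then one of the following holds:
\begin{itemize}
\item[(i)] $G=M(m,p)$, where $p$ is not a sum of one or more prime divisors of $m$ (repetitions allowed), and $\chi$ is the natural character multiplied by a linear character.
\item[(ii)] $G$ is one of
$$\SL_2(3),\quad 3^{1+2}{:}Q_8,\quad 5^{1+2}{:}\SL_2(3),\quad 7^{1+2}{:}(2.S_4),\quad 11^{1+2}{:}\SL_2(5),$$
and $\chi(1)=2,3,5,7,11$, respectively.
\item[(iii)] $\chi$ is primitive, $G$ is insoluble and $F(G)=Z(G)$.
\end{itemize}
Conversely, $n(\chi)=1$ in cases {\rm(i)} and {\rm(ii)}.
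\end{Theorem}

In (ii), $p^{1+2}$ is extraspecial of exponent $p$, and the complement is a subgroup of $\SL_2(p)$ of order $p^2-1$. The pairs $(G,\chi)$ arising in (iii) are determined in \cite{Ma}, and we add nothing to that case. Theorem \ref{t:char} shows in particular that only two of the six configurations in \cite[Theorem 6]{BT} occur for a faithful character.

Our notation for simple groups follows \cite{KL}. Logarithms are to the base $2$, implied constants are absolute, and we use the Classification of Finite Simple Groups. In Section \ref{s:red} we reduce the non-affine case of Theorem \ref{t:main} to simple groups, which are handled in Section \ref{s:as}. The main work is in Section \ref{s:aff}, where we treat affine groups and complete the proofs of Theorem \ref{t:main} and its corollaries. Theorem \ref{t:char} is proved in Section \ref{s:zeros}.

\section{A reduction theorem}\label{s:red}

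Let $X$ be a finite group with a subgroup $Y$ and a normal subgroup $N$. We will use the following inequalities of Gallagher \cite{Gal} without comment:
$$k(X)/|X:Y|\leqs k(Y)\leqs|X:Y|\,k(X),\qquad k(X/N)\leqs k(X)\leqs k(N)\,k(X/N).$$
Note also that a class of $X$ contains at most $|X:Y|$ classes of $Y$, and that an irreducible character of $X$ lies over at most $|X:Y|$ irreducible characters of $Y$. If $T$ is a nonabelian simple group, then $\Out(T)$ and the Schur multiplier of $T$ have order $O(\log|T|)$ (see \cite[Section 5.1]{KL}).

\begin{lemma}\label{l:order}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that $\log|G|\leqs C_\varepsilon(\log k(G))^{3+\varepsilon}$ for every primitive group $G$.
\end{lemma}

\begin{proof}
Baumeister, Mar\'oti and Tong-Viet \cite[Theorem 2.1]{BMT} prove this inequality for groups with trivial soluble radical, so it holds for $G/S$, where $S$ is the soluble radical of $G$. By Keller \cite[Theorem B]{Kel}, there is a constant $\beta>0$ such that $k(X)\geqs|X|^\beta$ for every soluble group $X$ with $\Phi(X)=1$. Since $\Phi(S)\leqs\Phi(G)=1$, we get $|S|^\beta\leqs k(S)\leqs|G:S|\,k(G)$, and the result follows.
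\end{proof}

Until the end of Section \ref{s:aff}, $G$ is a primitive group of large degree $n$ with point stabiliser $H$, and we set
$$k=k(G),\qquad \kappa=\kappa(G),\qquad \ell=\log k.$$
By Lemma \ref{l:order}, $\ell$ tends to infinity with $n$, and we may assume that
\begin{equation}\label{e:ell}
\log|G|\leqs\ell^4.
\end{equation}

\begin{theorem}\label{t:red}
Suppose $G$ has a nonabelian minimal normal subgroup $N=T_1\times\dots\times T_r$, with each $T_i$ simple, and let $R$ be the projection of $H\cap N$ to $T=T_1$. Then $k(T)\leqs k\,\ell^{O(1)}$, and the following hold.
\begin{itemize}
\item[(i)] If $R=1$ or $R=T$, then $\kappa\geqs k/\ell^{O(1)}$.
\item[(ii)] Otherwise $\kappa/k\geqs\kappa(T)/(k(T)\,\ell^{O(1)})$, where $T$ acts on the cosets of $N_T(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $G=HN$, the group $H$ permutes the $T_i$ transitively, and every element with a fixed point is $N$-conjugate to an element of $H$. The subgroup $Y=T\times C_G(T)$ has index at most $r|\Out(T)|\leqs\ell^{O(1)}$, by \eqref{e:ell}. This gives the bound on $k(T)$.

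First assume $1<R<T$. Let $u\in T$ and $g\in C_G(T)$. If $ug$ has a fixed point, then $u'g'\in H$ for some $u'\in u^T$ and $g'\in C_G(T)$, so $u'$ normalises $R$. Hence a proportion at least $\kappa(T)/k(T)$ of the classes of $Y$ consist of derangements, and (ii) follows.

Next assume $R=T$. Then $H\cap N$ is a proper subdirect subgroup of $N$, so we may assume that it projects onto a diagonal subgroup $D$ of $T_1\times T_2$. Now $D$ is self-normalising in $T_1\times T_2$, and it meets only $k(T)$ of the $k(T)^2$ classes. The previous argument shows that at least half of the classes of $T_1\times T_2\times C_G(T_1T_2)$ consist of derangements. This subgroup also has index at most $\ell^{O(1)}$.

Finally, assume $R=1$, so $G=N{:}H$. Exactly $k(H)$ classes of $G$ meet $H$. Thus $\kappa=k(G)-k(G/N)$ is the number of irreducible characters of $G$ that are nontrivial on $N$. At least half of the irreducible characters of $Y$ are nontrivial on $T$, whence $\kappa\geqs k(Y)/(2|G:Y|)$.
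\end{proof}

\section{Almost simple groups}\label{s:as}

For groups of Lie type we use the main result of \cite{EG}.

\begin{theorem}[Eberhard and Garzoni]\label{t:EG}
There is a constant $c>0$ such that $\kappa(T)\geqs c\,k(T)$ for every primitive action of a finite simple group $T$ of Lie type.
\end{theorem}

The same bound holds for every nontrivial transitive action, by passing to a maximal overgroup of the point stabiliser. For alternating groups, recall that $\log k(A_m)$ is asymptotic to a constant multiple of $\sqrt m$.

\begin{proposition}\label{p:alt}
Let $T=A_m$ act on the cosets of a proper subgroup $K$, with $m$ large.
\begin{itemize}
\item[(i)] If $K$ is transitive on $\{1,\dots,m\}$, then $\kappa(T)\geqs k(T)^{1/\sqrt2-o(1)}$.
\item[(ii)] If $K$ is intransitive, then $\kappa(T)\geqs k(T)^{c/\sqrt{\log m}}$ for a constant $c>0$.
\end{itemize}
\end{proposition}

\begin{proof}
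For (i), choose a prime $s>m/2$ with $s=(1/2+o(1))m$. A transitive group containing an $s$-cycle is primitive, so it contains $A_m$ by a theorem of Jordan \cite[Theorem 3.3E]{DM}. Hence every element of $T$ with a cycle of length $s$ is a derangement, and $\kappa(T)\geqs k(A_{m-s})/2$.

For (ii), suppose $K$ fixes a set of size $j$, where $1\leqs j\leqs m/2$. Let $s$ be the least positive integer not dividing $j$, so $s=O(\log m)$, and put $b=\lfloor m/3s\rfloor$. Given a partition of $b$, multiply its parts by $s$ and add one part of size $m-sb>j$. A permutation of this cycle type fixes no $j$-set. Each partition of $b-2$ can be extended, by $(2)$ or by $(1,1)$, so that the resulting permutation is even. Therefore $\log\kappa(T)$ is at least a positive constant multiple of $\sqrt b$.
\end{proof}

\begin{proposition}\label{p:nonaffine}
If $G$ is not affine, then either $\kappa\geqs k^{1/\sqrt2-o(1)}$, or part {\rm(iii)} of Theorem \ref{t:main} holds.
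\end{proposition}

\begin{proof}
We may assume that we are in case (ii) of Theorem \ref{t:red}. If $|T|$ is bounded or $T$ is of Lie type, then $\kappa(T)/k(T)$ is bounded away from zero, by Jordan's theorem and Theorem \ref{t:EG}. So let $T=A_m$ with $m$ large. If $\kappa(T)\geqs k(T)^\eta$ with $\eta\leqs1$, then $\kappa\geqs k^\eta/\ell^{O(1)}$, since $k(T)\leqs k\,\ell^{O(1)}$. Now apply Proposition \ref{p:alt}, noting that $\log m=O(\log\ell)$. If $N_T(R)$ is intransitive, then the O'Nan--Scott theorem \cite[Chapter 4]{DM} shows that the action is the one described in Theorem \ref{t:main}(iii).
\end{proof}

\section{Affine groups}\label{s:aff}

\subsection{Preliminaries}

Let $G=N{:}H$, where $N$ is an elementary abelian $p$-group, and let $V=\Irr(N)$. This is a faithful irreducible $\F_pH$-module. As before $\kappa=k(G)-k(H)$, so Clifford theory gives
\begin{equation}\label{e:kappa}
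\kappa=\sum_v k(H_v),
\end{equation}
where $v$ runs over representatives of the $H$-orbits on $V\setminus\{0\}$. In particular, there are at most $\kappa$ such orbits. We may assume that $\kappa\leqs k/2$, so $k(H)\geqs k/2$.

We call a quantity \emph{small} if it is at most $2^{O(\ell^{3/4})}$, and we write $a\preccurlyeq b$ if $a/b$ is small.

Choose a decomposition $V=V_1\oplus\dots\oplus V_m$, with $m\geqs1$, whose summands are permuted transitively by $H$, such that the stabiliser $H_1$ of $V_1$ induces a primitive linear group $J$ on $V_1$. Let $F=\F_q$ be maximal among the subfields of $\mathrm{End}(V_1)$ normalised by $J$, and let $d=\dim_FV_1$. Thus $J\leqs\GaL_d(q)$, and $md\log q\leqs\ell^4$ by \eqref{e:ell}. If $m=d=1$ then $G\leqs\AGaL_1(n)$. In all other cases we will compare both $k$ and $\kappa$ with $q$.

We recall the standard structure of primitive linear groups, which is also the starting point for the count of derangements in \cite[Section 4]{Gar}. Put $J_0=J\cap\GL_d(q)$, let $Z$ be its group of scalars, and let $E$ be the product of its components. The Fitting subgroup of $J_0$ has centre $Z$, and its quotient by $Z$ is abelian of order at most $d^2$. The group $E$ acts homogeneously on $V_1$, and each constituent is a tensor product of nontrivial absolutely irreducible $F$-modules, one for each component. So there are at most $\log d=O(\log\ell)$ components. Since $J_0/Z$ acts faithfully on the generalised Fitting subgroup of $J_0$, it follows that
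\begin{equation}\label{e:index}
|J:ZE|\leqs2^{O(\log^2\ell)}.
\end{equation}

Call a component $T$ \emph{large} if $\log|T|>\ell^{2/3}$. Let $T_1,\dots,T_t$ be the large components, where $t\geqs0$, and put $X=ZT_1\cdots T_t$. By \eqref{e:index}, $|J:X|$ is small. Write
$$V_1=W_1\otimes\dots\otimes W_t\otimes W_0,$$
where $T_i$ acts absolutely irreducibly on $W_i$ and trivially on the other factors, and put $d_i=\dim_FW_i$. For $0\neq v\in V_1$ the group $J_v$ is a quotient of $H_v$, so \eqref{e:kappa} gives
\begin{equation}\label{e:X}
k(X_v)\preccurlyeq\kappa,\qquad r(X)\preccurlyeq\kappa,
\end{equation}
where $r(X)$ is the number of $X$-orbits on $V_1$. By considering pure tensors, we see that $T_i$ has at most $r(X)$ orbits on the $1$-spaces of $W_i$. Hence
\begin{equation}\label{e:points}
q^{d_i-1}\preccurlyeq\kappa\,|T_i|.
\end{equation}

By the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}, a simple group of Lie type with a nontrivial projective representation of degree $e$ in cross characteristic has order at most $2^{O(\log^2e)}$. Therefore each $T_i/Z(T_i)$ is either of Lie type in characteristic $p$, or is an alternating group $A_a$ with $a$ large. In the latter case $d_i\geqs a-2$.

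\begin{lemma}\label{l:lift}
For each $i$, there is a component $S_i$ of $H$ that stabilises $V_1$ and induces $T_i$ on it.
\end{lemma}

\begin{proof}
Let $B$ be the kernel of the action of $H$ on $\{V_1,\dots,V_m\}$, and let $B_1$ be the normal subgroup of $J$ that it induces. Write $T=T_i$ and $\bar T=T/Z(T)$.

Suppose $T\not\leqs B_1$. Then $B_1$ centralises $T$, and $\bar T$ is a composition factor of the permutation group $H_1/B$, so $\bar T$ embeds in the symmetric group of degree $m\leqs\ell^4$. The Landazuri--Seitz bounds exclude groups of Lie type, so $\bar T=A_a$ with $a\leqs m$. As $B_1$ acts trivially on the tensor factor $W_i$, it has at least $2^{a-3}$ orbits on $V_1$. Hence $H$ has at least
$$2^{(a-3)m}/m!\geqs(2^{a-3}/m)^m\geqs2^{a^2/2}$$
orbits on $V$. This number exceeds $k$, because $a\log a>\ell^{2/3}$. This contradiction shows that $T\leqs B_1$.

Let $S$ be minimal among the subnormal subgroups of $B$ that induce $T$ on $V_1$. Then $S$ has a unique maximal normal subgroup $S_0$, and $S/S_0\cong\bar T$. Consider the group induced by $S$ on any summand, viewed as a subnormal subgroup of a copy of $J$. By \eqref{e:index}, $\bar T$ is not a section of $J/E$, so this group lies in $E$. It is therefore trivial or a component. Thus $S_0$ is central in $S$, and $S$ is a component of $H$.
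\end{proof}

Suppose $T_i$ is of Lie type. Then $S_i$ is a central quotient of $\mathbf G^\sigma$, where $\mathbf G$ is a simple simply connected algebraic group of rank $\rho_i$ and $\sigma$ is a Steinberg endomorphism. Let $q_i$ be the absolute value of the eigenvalues of $\sigma$ on the character group of a $\sigma$-stable maximal torus. Since $T_i$ is large, $q_i\geqs2$.

\begin{lemma}\label{l:line}
For each $i$, there is a $1$-space $\langle w_i\rangle\leqs W_i$ whose stabiliser $P_i$ in $S_i$ satisfies $k(S_i)\leqs2^{O(\sqrt\ell)}k(P_i)$. If $T_i$ is of Lie type, then we may take $P_i$ to be a parabolic subgroup with $q_i^{\rho_i}\leqs\ell^{O(1)}k(P_i)$.
\end{lemma}

\begin{proof}
First assume $T_i/Z(T_i)=A_a$. If $a\leqs\ell$, then $k(S_i)\leqs2^{O(\sqrt\ell)}$ and any $1$-space will do. If $a>\ell$, then \eqref{e:points} gives $d_i=O(a\log a)$, so $W_i$ is the fully deleted permutation module (see \cite[Section 5.3]{KL}). The image of $e_1-e_2$ has an orbit of length at most $a^2\leqs\ell^{O(1)}$, and the result follows.

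Now assume $T_i$ is of Lie type, and let $\langle w_i\rangle$ be the highest weight space. This is the fixed space of a Sylow $p$-subgroup, so it is defined over $F$, and $P_i$ is parabolic. Suppose the highest weight has $b$ nonzero coefficients. Its orbit under the Weyl group has length at least $2^b$, so $2^b\leqs d$. A Levi subgroup $\mathbf L$ corresponding to $P_i$ has semisimple rank $\rho_i-c$ with $c\leqs3b$. By \cite[Theorem 3.7.6]{Car}, the number of semisimple classes of $\mathbf L^\sigma$ is
$$|(Z(\mathbf L)^\circ)^\sigma|\,q_i^{\rho_i-c}\geqs(q_i-1)^cq_i^{\rho_i-c}\geqs q_i^{\rho_i}/d^3.$$
Hence $q_i^{\rho_i}\leqs\ell^{O(1)}k(P_i)$. Finally, $k(\mathbf G^\sigma)\leqs27.2\,q_i^{\rho_i}$ by \cite[Theorem 1.1]{FG1}.
\end{proof}

Fix a nonzero vector $w_0\in W_0$, and set $w=w_1\otimes\dots\otimes w_t\otimes w_0$.

\subsection{Two bounds}

\begin{proposition}\label{p:A}
We have $k\preccurlyeq q\kappa$.
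\end{proposition}

\begin{proof}
Let $S=S_1\cdots S_t$, and let $C$ be the subgroup of $C_{H_1}(S)$ that acts on $V_1$ by scalars in $F$. The group $H$ has at most $\ell^4$ components and $t=O(\log\ell)$, so $SC_{H_1}(S)$ has small index in $H$. Also $|C_{H_1}(S):C|\leqs|J:X|$. Hence the central product $Y=SC$ has small index in $H$, and
$$k\preccurlyeq k(Y)\leqs k(C)\prod_ik(S_i)\preccurlyeq k(C)\prod_ik(P_i)$$
by Lemma \ref{l:line}.

The stabiliser in $Y$ of the $1$-space $Fw$ is $P=P_1\cdots P_tC$. It is a quotient of $P_1\times\dots\times P_t\times C$ by a subgroup of order at most $\prod_i|Z(S_i)|$, which is small. Thus $k\preccurlyeq k(P)$. Since $|P:Y_w|<q$ and $|H_w:Y_w|\leqs|H:Y|$, we conclude that $k\preccurlyeq q\,k(H_w)\leqs q\kappa$.
\end{proof}

The next lemma says that the classes lost in passing from a parabolic subgroup to a vector stabiliser are compensated by the splitting of a unipotent class.

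\begin{lemma}\label{l:root}
If $T_i$ is of Lie type, then $q_i^{\rho_i}\preccurlyeq\kappa^2$.
\end{lemma}

\begin{proof}
Let $\bar T=T_i/Z(T_i)$, regarded as a quotient of $X$, and let $P$ and $Y$ be the images in $\bar T$ of $P_i$ and $X_w$. Then $Y\leqs P$, and $Y$ contains the image of the kernel of $P_i$ on $\langle w_i\rangle$. So $Y$ is normal in $P$ and contains a Sylow $p$-subgroup $U$ of $\bar T$.

Let $u\in U$ be a regular unipotent element. Then $C_{\bar T}(u)\leqs U$ (see \cite[Section 5.1]{Car}), so $u^P$ splits into $|P:Y|$ classes of $Y$. Therefore
$$k(Y)^2\geqs|P:Y|\,k(Y)\geqs k(P).$$
Now $k(Y)\leqs k(X_w)\preccurlyeq\kappa$ by \eqref{e:X}, and $q_i^{\rho_i}\preccurlyeq k(P)$ by Lemma \ref{l:line}.
\end{proof}

\begin{proposition}\label{p:B}
If $md>1$ and $q\geqs k^{1/2}$, then $q\preccurlyeq\kappa^6$.
\end{proposition}

\begin{proof}
Every small quantity is now at most $q^{o(1)}$, and we may assume that $\kappa\leqs q^{1/6}$.

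First assume $d=1$, so $m\geqs2$. Let $D$ be the subgroup of $H$ stabilising both $V_1$ and $V_2$. It has index at most $m^2$, so it has at most $m^2\kappa+1$ orbits on $V_1\oplus V_2$. Hence it induces a group of order at least $q^2/(m^2\kappa+1)$ on this space. For $0\neq v\in V_1$, the subgroup $D_v$ has index less than $q$ in $D$, and it induces a group of order at most $\log q$ on $V_1$. So the group $K\leqs\GaL_1(q)$ induced by $D_v$ on $V_2$ satisfies $q\preccurlyeq\kappa|K|$. As $K$ has a cyclic subgroup of index at most $\log q$, we have $|K|\preccurlyeq k(K)\leqs k(D_v)\preccurlyeq\kappa$. Thus $q\preccurlyeq\kappa^2$.

Now assume $d\geqs2$. If $T_i/Z(T_i)=A_a$, then \eqref{e:points} gives $q^{a-4}\leqs a!$. This implies $q\leqs a^2\leqs\ell^{O(1)}$, which is false. So every $T_i$ is of Lie type. If $h_i$ is the Coxeter number, then $|T_i|\leqs q_i^{\rho_i(h_i+1)}$, and $h_i\leqs d_i$ by \cite[Table 5.4.C]{KL}. Lemma \ref{l:root} gives $q_i^{\rho_i}\leqs q^{1/3+o(1)}$. Moreover $\sum_i(d_i+1)\leqs3d/2$, since $d_i\geqs2$ and $\prod_id_i\leqs d$. Therefore
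$$q^d\leqs r(X)\,|X|\leqs q^{7/6+o(1)}\prod_i|T_i|\leqs q^{7/6+d/2+o(d)}.$$
This forces $d=2$ and $t=1$. By Dickson's description of the subgroups of $\SL_2(q)$, we may choose a basis of $V_1$ so that $T_1=\SL_2(q_1)$, where $q=q_1^e$.

Put $z=|Z\cap\F_{q_1}^\times|$ and $v=(1,0)$. Then $X_v$ is the extension of a root subgroup of order $q_1$ by the group of matrices $\mathrm{diag}(1,\lambda^2)$ with $\lambda\in Z\cap\F_{q_1}^\times$. The latter group has order $z'\in\{z,z/2\}$, so
\begin{equation}\label{e:frob}
z'+(q_1-1)/z'=k(X_v)\preccurlyeq\kappa.
\end{equation}
Hence $q_1\preccurlyeq\kappa^2$, and we are done if $e\leqs3$. Suppose $e\geqs4$. Since $|Z|\leqs z(q-1)/(q_1-1)$, we have $r(X)\geqs q^2/|X|\geqs q/(2zq_1^2)$. Also $z\preccurlyeq\kappa$ by \eqref{e:frob}. It follows that $q^{1/2}\leqs q/q_1^2\preccurlyeq\kappa^2$.
\end{proof}

\subsection{Extremal examples}

The case $e=3$ above shows where to look for equality.

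\begin{proposition}\label{p:sharp}
Let $s\geqs2$ be a power of $2$, and put $q_1=s^2$ and $q=q_1^3$. Let $Z$ be the subgroup of $\F_q^\times$ of order $(q_1^2+q_1+1)(s-1)$, and let $H=\SL_2(q_1)\times Z\leqs\GL_2(q)$. Then $G=\F_q^2{:}H$ is primitive, $k(G)\geqs s^7/2$ and $\kappa(G)=O(s)$.
\end{proposition}

\begin{proof}
Since $Z$ generates the field $\F_q$, the group $H$ is irreducible over $\F_2$. Also $k(G)\geqs k(H)=(q_1+1)|Z|\geqs s^7/2$. As $H$ is invariant under the inverse-transpose map, we may take $V=\F_q^2$ in \eqref{e:kappa}. Note that $z=|Z\cap\F_{q_1}^\times|$ is $s-1$ or $3(s-1)$.

The nonzero vectors whose coordinates are linearly dependent over $\F_{q_1}$ form $|\F_q^\times:Z\F_{q_1}^\times|\leqs3$ orbits. As in \eqref{e:frob}, each stabiliser has $z+(q_1-1)/z=O(s)$ classes.

Suppose $v$ has independent coordinates and is fixed by $\lambda g$, where $\lambda\in Z$ and $g\in\SL_2(q_1)$. Then $\lambda$ preserves a $2$-dimensional subspace of the cubic extension $\F_q/\F_{q_1}$. So $\lambda\in\F_{q_1}$, and hence $\lambda g=1$. These vectors therefore lie in regular orbits, of which there are at most $q^2/|H|=O(s)$.
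\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:nonaffine}, we may assume that $G$ is affine with $md>1$. If $q<k^{1/2}$, then $k^{1/2}\preccurlyeq\kappa$ by Proposition \ref{p:A}. Otherwise, Propositions \ref{p:A} and \ref{p:B} give $k\preccurlyeq q\kappa\preccurlyeq\kappa^7$. The final assertion is Proposition \ref{p:sharp}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:order} and \ref{c:landau}]
If $G\not\leqs\AGaL_1(n)$, then Theorem \ref{t:main} gives $\log\kappa\geqs\ell^{1-o(1)}$, and we apply Lemma \ref{l:order}. If $G$ is soluble, we use $k\geqs|G|^\beta$ instead. This proves Corollary \ref{c:order}.

For Corollary \ref{c:landau}, we may now assume that $H\leqs\GaL_1(n)$. The groups $H_v$ in \eqref{e:kappa} are then cyclic. So $H$ has at most $b$ orbits on the $n-1$ nonzero vectors, and each stabiliser has order at most $b$. The bounds on $|G|$ follow.
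\end{proof}

\section{Zeros of characters}\label{s:zeros}

In this section $G$ is an arbitrary finite group, and we prove Theorem \ref{t:char}. For a character $\psi$, we write $Z(\psi)$ for the subgroup of elements represented by scalars.

\begin{lemma}\label{l:comm}
Let $\psi$ be a character of a finite group $X$, and suppose $y,u\in X$ satisfy $[y,u]\in Z(\psi)\setminus\ker\psi$. Then $\psi(y)=0$. Moreover, if $g\in X$ and $[y,g]\in Z(\psi)$, then $\psi$ vanishes at $g$ or at $gu$.
\end{lemma}

\begin{proof}
A matrix that is conjugate to a nontrivial scalar multiple of itself has trace zero. This applies to $y$. It also applies to $g$ or to $gu$, since the scalars representing $[y,g]$ and $[y,gu]$ are different.
\end{proof}

\begin{proposition}\label{p:mono}
Suppose $p$ does not divide $m$, and let $\chi$ be the natural character of $M(m,p)$. Then $n(\chi)=1$ if and only if $p$ is not a sum of prime divisors of $m$.
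\end{proposition}

\begin{proof}
A nontrivial translation acts fixed-point-freely on $A=A(m,p)$. So the elements lying over the nontrivial translations form a single class, and $\chi$ vanishes on it. Any other element outside $A$ has exactly one nonzero diagonal entry. Thus $n(\chi)=1$ if and only if no sum of $p$ $m$-th roots of unity with product $1$ is zero. Since $p$ is coprime to $m$, the condition on the product can always be achieved by scaling. By the theorem of Lam and Leung \cite{LL}, there is a vanishing sum of $p$ $m$-th roots of unity if and only if $p$ is a sum of prime divisors of $m$.
\end{proof}

\begin{proposition}\label{p:imp}
If $\chi\in\Irr(G)$ is faithful and imprimitive, and $n(\chi)=1$, then part {\rm(i)} of Theorem \ref{t:char} holds.
\end{proposition}

\begin{proof}
Write $\chi=\phi^G$, where $\phi$ is a primitive character of $H<G$. Every derangement on the cosets of $H$ is a zero of $\chi$, so these derangements form one class $x^G$. A transitive group with one class of derangements is primitive \cite{Gur}, so $H$ is maximal. Let $N$ be the core of $H$. As $\phi$ is primitive, $\phi_N$ is a multiple of an $H$-invariant character $\theta\in\Irr(N)$. By \cite[Theorem 6 and Remark 7(d)]{BT}, one of the following holds.
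\begin{itemize}
\item[(1)] $G/N$ is sharply $2$-transitive of degree $q=p^f$, with regular normal subgroup $M/N$. Moreover $x^G=M\setminus N$, $|C_G(x)|=q$, and either
\begin{itemize}
\item[(a)] $q=p$ and $M$ is a Frobenius group with kernel $N$, where $N$ is abelian if $p=2$; or
\item[(b)] $q=4$ and $M$ is a Frobenius group with kernel $K$ and complement $Q_8$; or
\item[(c)] $M$ is a $p$-group.
\end{itemize}
\item[(2)] $(G/N,H/N)=(\mathrm L_2(8){:}3,D_{18}{:}3)$, $N$ is a nontrivial nilpotent $7'$-group and $|C_G(x)|=7$.
\item[(3)] $(G/N,H/N)=(A_5,D_{10})$, $N$ is a nontrivial $2$-group and $|C_G(x)|=3$.
\end{itemize}

First consider (2) and (3). Let $A\leqs Z(N)$ be a minimal normal subgroup of $G$. Since $\chi$ is faithful, $\theta$ lies over a nontrivial $H$-invariant character of $A$. So $\Irr(A)$ is an irreducible $G/N$-module, in some characteristic $s$, in which $H$ fixes a nonzero vector and $x$ does not.

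In (3), the condition on $x$ forces $\Irr(A)$ to be the natural module for $\SL_2(4)$. But then an element of order $5$ in $H/N$ fixes no nonzero vector. In (2), $\Irr(A)$ is a quotient of the permutation module of degree $28$. The nontrivial ordinary constituents of this module for $\mathrm L_2(8)$ have degree $9$. For $s\neq2,7$ they remain irreducible modulo $s$, and $x$ has eigenvalue $1$ on each of them. So $s=2$. The condition on $x$ now shows that the absolutely irreducible constituents for $\SL_2(8)$ have dimension $2$ or $4$. On these, an element of order $9$ in $H/N$ has eigenvalues $\xi^{\pm1}$ or $\xi^{\pm1},\xi^{\pm3}$, where $\xi$ has order $9$. This is again a contradiction.

In (1)(b), $|N:K|=2$ and $N$ is a Frobenius group with kernel $K$. Since $\chi$ is faithful, $\theta$ is nontrivial on $K$, so it is induced from $K$. Then $\chi$ vanishes on $N\setminus K$, which is impossible.

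In (1)(c), $q$ divides $\chi(1)$ and $|G:M|$ is prime to $p$, so the irreducible constituents of $\chi_M$ have degree at least $q$. In particular $M$ is nonabelian, and $|C_G(x)|=q$ implies that $Z(M)\leqs N$. The character of $Z(M)$ below $\theta$ is invariant under $HM=G$, so $Z(M)\leqs Z(\chi)$. By Lemma \ref{l:comm}, $\chi$ vanishes on $Z_2(M)\setminus Z(M)$, so this set equals $M\setminus N$. Hence $Z_2(M)=M$ and $Z(M)=N$. But then every irreducible character of $M$ has degree at most $\sqrt q$, a contradiction.

So (1)(a) holds, and $G/N=\AGL_1(p)$. As $H/N$ is cyclic, $\phi_N=\theta$. An element of $H\setminus N$ fixes only one coset of $H$, so $\phi$ agrees with $\chi$ on $H\setminus N$ and has no zeros there.

We claim that $N$ is abelian. Suppose not. By Thompson's theorem $N$ is nilpotent, so $Y=Z_2(N)$ is not central in $N$. Since $\chi$ is faithful, $Y_0=Y\cap Z(\theta)$ is a proper subgroup of $Y$. By Lemma \ref{l:comm}, $\theta$ vanishes on $Y\setminus Y_0$. But $\chi$ has no zeros in $N$, so the at most $p$ conjugates of $Y_0$ cover $Y$. Hence $|Y:Y_0|<p$. Now $H/N$ has order $p-1$ and acts on $Y/Y_0$, so some $h\in H\setminus N$ fixes a nontrivial element of $Y/Y_0$. By Lemma \ref{l:comm}, $\phi$ has a zero in $hN$. This contradiction proves the claim.

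Thus $\phi$ is linear. By the Frattini argument, $L=N_G(\langle x\rangle)$ is a complement to $N$. After multiplying $\chi$ by a linear character of $G/M$, we may assume that $\phi$ is trivial on $H\cap L$. Then $L=\AGL_1(p)$ is represented by permutation matrices, and $N$ by diagonal matrices. The product of the $\langle x\rangle$-conjugates of an element of $N$ lies in $C_N(x)=1$, so $N\leqs A(m,p)$, where $m$ is the exponent of $N$. For each prime $s\neq p$, the module of vectors in $\F_s^p$ with sum zero is irreducible for $L$. So every proper $L$-invariant subgroup of $A(m,p)$ has exponent less than $m$, and $N=A(m,p)$. Now apply Proposition \ref{p:mono}.
\end{proof}

\begin{proposition}\label{p:prim}
If $\chi\in\Irr(G)$ is faithful and primitive, $n(\chi)=1$ and $F(G)\neq Z(G)$, then part {\rm(ii)} of Theorem \ref{t:char} holds. Conversely, $n(\chi)=1$ for the characters listed there.
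\end{proposition}

\begin{proof}
Put $Z=Z(G)$, and let $V=R/Z$ be a chief factor of $G$ with $R\leqs F(G)$, say a $p$-group. Abelian normal subgroups of $G$ are central, so $Z(R)=Z$. By Lemma \ref{l:comm}, $R\setminus Z$ is the unique class of zeros. The $p$-th power map takes this class into $Z$, so it is constant on it. It follows that $|Z|=p$, and that $R$ is extraspecial, of exponent $p$ if $p$ is odd. Write $|V|=p^{2a}$.

If $g\in G\setminus R$ fixes a nontrivial element of $V$, then Lemma \ref{l:comm} gives a zero in $gR$. Hence $Q=G/R$ is a subgroup of $\mathrm{Sp}_{2a}(p)$ that acts regularly on $V\setminus\{0\}$. By Zassenhaus's classification of near-fields (see \cite[Section 7.6]{DM}), either $Q\leqs\GaL_1(p^{2a})$, or $a=1$ and $Q$ is one of seven exceptional groups. Four of the exceptions contain scalars other than $\pm1$, so they do not lie in $\SL_2(p)$. The other three are $\SL_2(3)$, $2.S_4$ and $\SL_2(5)$, with $p=5$, $7$ and $11$.

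Suppose $Q\leqs\GaL_1(p^{2a})$. The cyclic group $C=Q\cap\GL_1(p^{2a})$ has index dividing $2a$. The adjoint map of the symplectic form inverts $C$, and it is an automorphism of the field generated by $C$. So $|C|\leqs p^a+1$. This gives $p^a-1\leqs2a$, whence $p^a\leqs4$. If $p^a=4$ then $|Q|=15$, so $Q=C$, which is impossible. Thus $(p,Q)$ is $(2,\mathbb Z_3)$ or $(3,Q_8)$. In every case $|Q|$ is prime to $p$, so $G=R{:}Q$ is one of the five listed groups.

Finally, let $G$ be one of these groups. Each faithful irreducible character of $R$ extends to a character $\psi$ of $G$ of degree $p$, and the zeros of $\psi$ in $R$ form the single class $R\setminus Z$. If $g\notin R$, then every element of $gR$ is conjugate to an element of $gZ$, so $|\psi|$ is constant on $gR$. The average of $|\psi|^2$ over this coset is $1$ by \cite[Lemma 8.14]{Is}. Hence $n(\psi)=1$. The faithful irreducible characters of $G$ are the products $\psi\beta$ with $\beta\in\Irr(Q)$. By Burnside's theorem, $n(\psi\beta)=1$ if and only if $\beta$ is linear.
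\end{proof}

A soluble group with $F(G)=Z(G)$ is abelian. Theorem \ref{t:char} therefore follows from Propositions \ref{p:mono}, \ref{p:imp} and \ref{p:prim}.

\end{document}
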